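\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\widehat{\mathbb{C}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cyl}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Dead cores in sublinear Hamiltonian elliptic systems\\ with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unique continuation for the problem
\[
-\Delta u=a|v|^{q-1}v\ \text{ in }\Omega,\qquad -\Delta v=a|u|^{p-1}u\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,
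\]
where $pq<1$ and $a$ is smooth and positive. For $p=q$, a theorem of Soave and Weth implies that no nontrivial solution vanishes on an open set. We prove that this fails for \emph{every} pair $p\neq q$. In each planar domain there is a weight admitting a compactly supported solution, and in suitable analytic domains dead cores occur for weights arbitrarily close to $1$ in any $C^n$ norm. On any compact manifold of dimension at least two, the unweighted problem has the weak unique continuation property for all metrics if and only if $p=q$. In particular, the equation $\Delta_\g^2u=|u|^{p-1}u$ with $0<p<1$ can have compactly supported solutions. The construction joins three one-dimensional solutions whose fluxes can be balanced because $p\neq q$. We also show that radial solutions never have dead cores. The nonradial Euclidean case with $a\equiv1$ remains open.
\end{abstract}

\section{Introduction}

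Let $\Omega\subset\R^N$ be a smooth bounded domain and let $a\in C^\infty(\overline\Omega)$ be positive. This paper is about the zero sets of classical solutions of the Hamiltonian system
\begin{equation}\label{P}
-\Delta u=a|v|^{q-1}v\ \text{ in }\Omega,\qquad -\Delta v=a|u|^{p-1}u\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,
\end{equation}
in the \emph{sublinear} regime
\begin{equation}\label{sub}
p,q>0,\qquad pq<1.
\end{equation}
The same weight appears in both equations, so for $N=2$ this is the pure Lane--Emden system for the metric $a|dx|^2$. We say that a nontrivial solution has a \emph{dead core} if both components vanish on a nonempty open set.

Hamiltonian systems are surveyed in \cite{BMT}. The study of \eqref{P} with $a\equiv1$ was started by Salda\~na and Tavares \cite{ST} and continued in \cite{PST,SST,WZ}. Extending the scalar result of Parini and Weth \cite{PW}, it is proved in \cite{ST} that, under \eqref{sub}, the zero sets of \emph{least energy} solutions have measure zero. The authors ask whether this holds for \emph{all} solutions.

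For $p=q$ the boundary conditions force $u=v$, and the question is well understood. Soave and Weth \cite{SW} excluded dead cores for $-\Delta u=|u|^{p-1}u$, and stronger forms of unique continuation are due to R\"uland \cite{R} and to Soave and Terracini \cite{SoTe}. The results in \cite{SW,R} allow variable coefficients, so for a single equation only the sign of the sublinear term matters. For systems, unique continuation principles under a superlinearity condition are proved in \cite{MNS}. Systems of gradient type are treated in \cite{CHS}, and dead cores caused by competitive couplings in \cite{TVY}. We are not aware of a result that decides the matter for a homogeneous boundary value problem such as \eqref{P} when $pq<1$ and $p\ne q$.

Our main result shows that, once variable coefficients are allowed, the scalar theory extends to no pair of exponents off the diagonal.

\begin{theo}\label{main}
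Let $p\neq q$ satisfy \eqref{sub}.
\begin{itemize}
\item[(i)] (Compact support) Let $D\subset\R^2$ be a smooth, bounded and simply connected domain. There are a positive $a\in C^\infty(\R^2)$ and $u,v\in C^2(\R^2)$ such that
\[
-\Delta u=a|v|^{q-1}v,\quad -\Delta v=a|u|^{p-1}u\ \text{ in }\R^2,\qquad \{|u|+|v|>0\}=D.
\]
\item[(ii)] (Almost constant weights) For all $n\in\N$ and $\delta>0$ there are a bounded simply connected domain $\Omega\subset\R^2$ with real analytic boundary and a positive $a\in C^\infty(\overline\Omega)$ with
\[
\|a-1\|_{C^n(\overline\Omega)}<\delta
\]
such that \eqref{P} has a solution with a dead core.
\end{itemize}
\end{theo}

The pair in (i) satisfies both Neumann and Dirichlet conditions on any domain containing $D$. Thus every planar domain carries a weight for which \eqref{P} has a nontrivial solution supported in an arbitrarily small disc. In (ii) the domain depends on $n$ and $\delta$.

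Theorem \ref{main} leads to a complete classification in the Riemannian setting.

\begin{theo}\label{manifold}
Let $M$ be a compact connected smooth manifold of dimension $N\geq2$, with or without boundary, and assume \eqref{sub}. For a smooth metric $\g$ on $M$ consider
\begin{equation}\label{PM}
-\Delta_\g u=|v|^{q-1}v,\quad -\Delta_\g v=|u|^{p-1}u\ \text{ in }M,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial M.
\end{equation}
\begin{itemize}
\item[(i)] If $p=q$, then for no metric does \eqref{PM} have a solution with a dead core.
\item[(ii)] If $p\neq q$, then any metric can be changed inside any nonempty open set $U$, conformally if $N=2$, so that \eqref{PM} has a nontrivial solution with compact support in $U$.
\end{itemize}
\end{theo}

Part (i) follows directly from \cite{SW}, and the new statement is (ii). Taking $q=1$, we find that the theorem of Soave and Weth has no fourth order counterpart, even for global solutions.

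\begin{coro}\label{bi}
Let $0<p<1$. Every closed manifold of dimension $N\geq2$ has a smooth metric $\g$ for which $\Delta_\g^2u=|u|^{p-1}u$ has a nontrivial classical solution vanishing outside a prescribed nonempty open set.
\end{coro}

Let us explain where the difficulty lies. \emph{Local} solutions with a dead core are elementary. Where $u>0>v$, both equations are of absorption type, and the classical one-dimensional example for such equations (see the introduction of \cite{SW}) carries over; we call it $\gamma$, see \eqref{gamma}. This example exists also for $p=q$, so by itself it says nothing about \eqref{P}. Indeed, a one-dimensional solution that leaves a dead core stays in the region $u,u'>0>v,v'$ or in its opposite, whatever the weight, and it never meets the boundary condition. This gives the following positive result.

\begin{theo}\label{radial}
Let $p,q>0$. Assume that $\Omega$ is an interval, or that $\Omega$ is a ball or an annulus and $a$, $u$, $v$ are radial. If $(u,v)$ is a nontrivial solution of \eqref{P}, then $|u^{-1}(0)|=|v^{-1}(0)|=0$.
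\end{theo}

In particular, the question in \cite{ST} has an affirmative answer for radial solutions, and the hypothesis on the common zero set in \cite[Theorem 1.5]{ST} holds for every nontrivial radial solution.

To escape from the trapping region we let the solution branch. We work on a sphere with three cylindrical ends. In the central part, which we call the \emph{junction}, $(u,v)$ is close to a point $w_0$ of the curve $\gamma$. Along the first two ends, $(u,v)$ moves almost on a straight line, into the first and the third quadrant respectively, and is then brought to rest by a smooth cap. Along the third end it follows $\gamma$ down to the origin. The three velocities must satisfy a Kirchhoff law at the junction, and the velocities that a cap can stop are restricted. For $p=q$ these requirements are incompatible. The key observation, Lemma \ref{directions}, is that they are compatible whenever $p\neq q$.

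There is a second difficulty. The solution leaves the junction with small angular oscillations, while we can attach a dead core only to a solution that is exactly one-dimensional. We cut the oscillations off and compensate by a change of conformal structure, found by solving a scalar \emph{first order} equation. The uniformization of the new structure turns this change into a single weight. Finally, we choose the weight so that its logarithm is uniformly close to a harmonic function on a hemisphere. It is then almost removed by a conformal map, which gives Theorem \ref{main}(ii).

Two general ideas used here are classical. Thin branched domains are modelled by graphs with Kirchhoff conditions, see for instance \cite{K}. Counterexamples to unique continuation are often built by choosing the solution first and the coefficients afterwards, as in \cite{Pl}.

We stress what is not proved. The question in \cite{ST} concerns $a\equiv1$ in a Euclidean domain, and for nonradial solutions it remains open. Theorem \ref{main}(ii) shows that an affirmative answer cannot come from an argument that tolerates small smooth perturbations of the coefficients uniformly in the domain, as the scalar proofs in \cite{SW,R} do. We also do not know whether the weight can be taken real analytic, or whether the domain in (ii) can be taken convex.

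Section \ref{sec:plane} contains the choice of the three velocities. The junction is built in Section \ref{sec:junction} and its ends are closed in Section \ref{sec:ends}. Theorems \ref{main} and \ref{manifold} are proved in Section \ref{sec:proofs}. Section \ref{sec:further} contains the proof of Theorem \ref{radial} and two remarks.

\subsection{Notation}

We write $w=(u,v)$ and
\[
G(w):=(|v|^{q-1}v,\ |u|^{p-1}u),
\]
so that the system reads $-\Delta w=aG(w)$. The map $G$ is continuous, and it is smooth away from the coordinate axes. It preserves the open quadrants $Q_1:=(0,\infty)^2$ and $Q_2:=-Q_1$. For $x,y\in\R^2$ we set $x\wedge y:=x_1y_2-x_2y_1$.

We denote by $\D$ the unit disc, by $\Sp$ the Riemann sphere and by $\cyl:=dt^2+d\theta^2$ the metric of the cylinder $\R\times S^1$, where $S^1=\R/2\pi\mathbb Z$. A function $w=w(t)$ solves $-\Delta_\g w=G(w)$ for $\g=a(t)\cyl$ if and only if
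\begin{equation}\label{ode}
-w''=a(t)G(w).
\end{equation}
The quotient of two conformal metrics is regarded as a positive function. We fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$.

In Sections \ref{sec:plane}--\ref{sec:ends} we assume \eqref{sub} and $p<q$. The case $p>q$ follows by exchanging $u$ and $v$. We fix a parameter $\kappa\in(0,\frac1{20}]$ and let a second parameter $\eps>0$ tend to zero. The symbol $o(1)$ refers to $\eps\to0$, and constants $C$ may depend on $\kappa$ but not on $\eps$.

\section{A balanced configuration in the $(u,v)$-plane}\label{sec:plane}

\subsection{The one-dimensional profile}

Let
\[
k:=\frac{2(1+q)}{1-pq},\qquad l:=\frac{2(1+p)}{1-pq},\qquad\text{so that}\qquad k-2=ql,\quad l-2=pk,\quad k>l>2.
\]
Since $pq\neq1$, there are $A,B>0$ with $k(k-1)A=B^q$ and $l(l-1)B=A^p$. Then
\begin{equation}\label{gamma}
\gamma(s):=(As^k,-Bs^l)\ \text{ for }s>0,\qquad \gamma(s):=0\ \text{ for }s\leq0,
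\end{equation}
is of class $C^2$ and satisfies $-\gamma''=G(\gamma)$ in $\R$. Moreover,
\begin{equation}\label{curved}
-\gamma'\wedge G(\gamma)=\gamma'\wedge\gamma''=ABkl(k-l)s^{k+l-3}>0\qquad\text{for }s>0.
\end{equation}
We set
\[
w_0:=\gamma(1)=(A,-B),\qquad G_0:=G(w_0)=(-B^q,A^p).
\]

\subsection{Choice of the velocities}

A concentrated weight in \eqref{ode} changes the velocity by a negative multiple of $G(w)$. It can therefore stop a motion with velocity $b$ only at a point where $G(w)$ is a positive multiple of $b$. This explains condition (c) in the next lemma.

\begin{lemma}\label{directions}
For every $\Lambda>0$ there are $b_1,b_2,b_3\in\R^2$ with the following properties.
\begin{itemize}
\item[(a)] $b_1+b_2+b_3=-\Lambda G_0$, and $b_j\wedge G_0\neq0$ for $j=1,2,3$.
\item[(b)] $b_3=-c\gamma'(1)$ for some $c>0$.
\item[(c)] For $j=1,2$ we have $b_j\in Q_j$, and there are $0<\ell_0<\ell_-<\ell_+$, depending on $j$, such that $w_0+\ell b_j\in Q_j$ for $\ell\in[\ell_0,\ell_+]$ and the two numbers $b_j\wedge G(w_0+\ell_\pm b_j)$ have strictly opposite signs.
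\end{itemize}
\end{lemma}

\begin{proof}
Choose $\tau_2>0$ so small that $\tau_2\big(B+\tau_2(A+1)\big)^q<1$, and take $\tau_1\in(0,\tau_2)$. Let
\[
e_1:=(1,\tau_1),\qquad e_2:=-(1,\tau_2),\qquad e_3:=-\gamma'(1)=(-Ak,Bl).
\]
For $\ell>B/\tau_1$ we have $w_0+\ell e_1\in Q_1$ and
\[
e_1\wedge G(w_0+\ell e_1)=(A+\ell)^p-\tau_1(\tau_1\ell-B)^q.
\]
This is positive for $\ell$ close to $B/\tau_1$. It is negative for large $\ell$, however small $\tau_1$ is, because $q>p$. For $\ell>A$ we have $w_0+\ell e_2\in Q_2$ and
\[
e_2\wedge G(w_0+\ell e_2)=(\ell-A)^p-\tau_2(B+\tau_2\ell)^q.
\]
This is negative for $\ell$ close to $A$ and positive for $\ell=A+1$. Hence (c) holds for all positive multiples of $e_1$ and $e_2$. Also $e_1\wedge G_0=A^p+\tau_1B^q$ and $e_2\wedge G_0=-A^p-\tau_2B^q$ are nonzero, and $e_3\wedge G_0\neq0$ by \eqref{curved}.

In the identity $(e_2\wedge e_3)e_1+(e_3\wedge e_1)e_2+(e_1\wedge e_2)e_3=0$, the coefficients
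\[
e_2\wedge e_3=-Bl-\tau_2Ak,\qquad e_3\wedge e_1=-Bl-\tau_1Ak,\qquad e_1\wedge e_2=\tau_1-\tau_2
\]
are all negative. Since $e_1,e_2$ is a basis, it follows that every vector of $\R^2$ is a combination of $e_1,e_2,e_3$ with strictly positive coefficients. We write $-\Lambda G_0$ in this way and let $b_j$ be the term containing $e_j$.
\end{proof}

Note that the rays $w_0+[0,\infty)b_j$, $j=1,2$, stay at a positive distance from the origin, since $u\geq A$ on the first one and $v\leq-B$ on the second.

\section{The junction}\label{sec:junction}

Let $z_1,z_2,z_3$ be the cube roots of unity, $\Sigma:=\Sp\setminus\{z_1,z_2,z_3\}$ and $\iota(z):=1/\bar z$. We call a function or a metric \emph{even} if it is invariant under $\iota$. Let $\g_*$ be the even continuous conformal metric on $\Sigma$ with
\[
\g_*=|1-z^3|^{2\kappa-2}|dz|^2\qquad\text{in }\overline\D\cap\Sigma .
\]
It has finite area, which we call $2\pi\Lambda$. We fix $b_1,b_2,b_3$ as in Lemma \ref{directions} for this $\Lambda$.

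By a \emph{chart} at $z_j$ we mean an injective holomorphic map $\chi$ from a disc $\{|\omega|<R\}$ into $\C$ with $\chi(0)=z_j$ and $\chi(\bar\omega)=\iota(\chi(\omega))$. Writing $\omega=e^{-t-i\theta}$, a chart identifies a punctured neighbourhood of $z_j$ with the half cylinder $\{t>-\log R\}$, on which $\iota$ acts by $\theta\mapsto-\theta$. Charts at different points are always understood to have disjoint images.

\subsection{The linear problem}

\begin{lemma}\label{linear}
There are charts $\chi_j$ defined for $t>-6$, constants $\alpha_j>0$ and $d_j\in\R^2$, a smooth even conformal metric $\g_0$ on $\Sigma$, and a smooth even $W:\Sigma\to\R^2$ such that
\[
|\log(\g_0/\g_*)|\leq\kappa/2,\qquad -\Delta_{\g_0}W=G_0\quad\text{in }\Sigma,
\]
and, in the $j$-th chart,
\[
\g_0=\alpha_je^{-2\kappa t}\cyl,\qquad W=W_j(t):=d_j+tb_j-\frac{\alpha_j}{4\kappa^2}e^{-2\kappa t}G_0.
\]
\end{lemma}

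\begin{proof}
The numbers $\beta_j:=b_j\wedge G_0$ are nonzero and their sum is zero. Hence $P(z):=-\sum_j\beta_j\log|z-z_j|$ is harmonic and even in $\Sigma$. Near $z_j$ we can write $P=-\beta_j\log|\omega|$ for a holomorphic coordinate $\omega$ vanishing at $z_j$. As $|\omega\circ\iota|=|\omega|$, we may multiply $\omega$ by a unimodular constant to get $\omega\circ\iota=\bar\omega$. This gives a chart in which $P=\beta_jt$.

In this chart, $\g_*/(e^{-2\kappa t}\cyl)$ has a positive limit as $t\to\infty$. By uniform approximation and multiplication by a constant close to $1$, we find a smooth even conformal metric $\g_1$ of area $2\pi\Lambda$ such that $|\log(\g_1/\g_*)|\leq\kappa/4$ and $\g_1=\alpha_je^{-2\kappa t}\cyl$ for large $t$ in the $j$-th chart.

By Lemma \ref{directions}(a), the $\R^2$-valued measure $G_0\,dA_{\g_1}+2\pi\sum_jb_j\delta_{z_j}$ on $\Sp$ has total mass zero. It therefore has a potential $W$, unique up to a constant and hence even. This function is smooth in $\Sigma$ and satisfies $-\Delta_{\g_1}W=G_0$ there. For large $t$ and a suitable $d_j$, the difference $W-W_j$ is a harmonic function of $\omega$ that vanishes at $\omega=0$.

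The function $W\wedge G_0-P$ is harmonic and bounded in $\Sigma$, hence constant. Thus $(W-W_j)\wedge G_0$ is constant, and so it is zero. This means that $W-W_j=R_jG_0$ with a \emph{scalar} harmonic function $R_j$, which is $O(e^{-t})$ together with its derivatives. We replace $R_j$ by $\eta(t-t_*)R_j$. For $t\geq t_*$ the new function satisfies
\[
-(W_{tt}+W_{\theta\theta})=(\alpha_je^{-2\kappa t}+r_j)G_0,
\]
where $r_j=O(e^{-t})$ is supported in $\{t_*\leq t\leq t_*+1\}$. We set $\g_0:=(\alpha_je^{-2\kappa t}+r_j)\cyl$ for $t\geq t_*$ and $\g_0:=\g_1$ elsewhere. Since $2\kappa<1$, we have $|\log(\g_0/\g_1)|\leq\kappa/4$ if $t_*$ is large. A translation of $t$, which only changes $\alpha_j$ and $d_j$, completes the proof.
\end{proof}

\subsection{The nonlinear problem}

We now perturb $w_0+\eps W$ to an exact solution that is still exactly one-dimensional on the ends.

\begin{prop}\label{junction}
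For every small $\eps>0$ there are charts $\chi_{j,\eps}$ defined for $t>-1$, a smooth even conformal metric $\g_\eps$ on $\Sigma$, and a smooth even solution of $-\Delta_{\g_\eps}w=G(w)$ on the set $J$ obtained from $\Sigma$ by removing the three ends $\{t>0\}$, with the following properties.
\begin{itemize}
\item[(a)] $|\log(\g_\eps/(\eps\g_*))|\leq\kappa$ in $\Sigma$, and $w=w_0+o(1)$ uniformly in $J$.
\item[(b)] In the $j$-th chart, $\g_\eps=\eps\alpha_je^{-2\kappa t}\cyl$, the function $w$ depends only on $t\in(-1,0]$, and
\begin{equation}\label{data}
w(0)=w_0+o(1),\qquad w'(0)=\eps\Big(b_j+\frac{\alpha_j}{2\kappa}G_0+o(1)\Big).
\end{equation}
\item[(c)] $\chi_{j,\eps}\to\chi_j$ in $C^1(\{|\omega|<e\})$ as $\eps\to0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: cutting off the angular dependence.} We use the charts of Lemma \ref{linear}. Let $J_0$ be $\Sigma$ with the ends $\{t>0\}$ removed. Since $G$ is smooth near $w_0$, the implicit function theorem and Schauder theory give a solution of
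\[
-\Delta_{\g_0}W_\eps=G(w_0+\eps W_\eps)\ \text{ in }J_0,\qquad W_\eps=W\ \text{ on }\partial J_0,
\]
with $W_\eps\to W$ in $C^\infty(J_0)$. It is even by local uniqueness. Then $w_0+\eps W_\eps$ solves the system for the metric $\eps\g_0$.

Fix $j$. Let $Y_\eps(t)$ solve $-Y''=\alpha_je^{-2\kappa t}G(w_0+\eps Y)$ with the same Cauchy data as $W_j$ at $t=-5$. On $Z:=[-5,-1]\times S^1$ we define
\[
X:=\eta(t+4)W_\eps+(1-\eta(t+4))Y_\eps,\qquad \widehat G:=G(w_0+\eps X).
\]
Then $X\to W_j$ and $\widehat G\to G_0$ in $C^\infty(Z)$.

\smallskip
\emph{Step 2: correcting the metric.} We look for a positive function $\sigma$ on $Z$ with
\begin{equation}\label{transport}
\big[(\sigma X_t)_t+(\sigma^{-1}X_\theta)_\theta\big]\wedge\widehat G=0,\qquad \sigma(-5,\cdot)=1.
\end{equation}
This is a scalar first order equation for $\sigma$. The coefficient of $\sigma_t$ is $X_t\wedge\widehat G$, which tends to $b_j\wedge G_0\neq0$. The functions $X_\theta$, $X_{\theta\theta}$ and $X_{tt}\wedge\widehat G$ tend to zero, the last one because $W_j''$ is parallel to $G_0$. So the equation has the form
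\[
\sigma_t+B_\eps(t,\theta,\sigma)\sigma_\theta=C_\eps(t,\theta,\sigma),\qquad B_\eps,C_\eps\to0\ \text{ in }C^\infty\big(Z\times[\tfrac12,2]\big).
\]
For small $\eps$, the characteristics $\dot\theta=B_\eps$, $\dot\sigma=C_\eps$ starting from $(\theta_0,1)$ exist on $[-5,-1]$. The maps $\theta_0\mapsto\theta(t)$ converge smoothly to the identity, so they are diffeomorphisms of $S^1$. Hence \eqref{transport} has a unique smooth solution, and $\sigma\to1$ in $C^\infty(Z)$. By uniqueness $\sigma$ is even.

Since $\widehat G\neq0$, equation \eqref{transport} defines a smooth function $\rho$ by
\[
-(\sigma X_t)_t-(\sigma^{-1}X_\theta)_\theta=\rho\,\widehat G .
\]
We have $\rho\to\alpha_je^{-2\kappa t}$, so $\rho>0$. The last identity says that $w:=w_0+\eps X$ solves $-\Delta_{\widehat\g}w=G(w)$ in $Z$ for
\[
\widehat\g:=\eps\rho\,(\sigma^{-1}dt^2+\sigma\,d\theta^2).
\]

For $t\leq-4$ we have $X=W_\eps$, so $\sigma=1$ by uniqueness, and $\widehat\g=\eps\g_0$. Thus $(\widehat\g,w)$ joins smoothly with $(\eps\g_0,w_0+\eps W_\eps)$ on the central part of $\Sigma$.

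For $t\geq-3$ we have $X=Y_\eps(t)$, and \eqref{transport} reduces to $\sigma_t=0$. There $\sigma=\sigma(\theta)$ and $\rho=\sigma\alpha_je^{-2\kappa t}$. On the whole end $\{t\geq-3\}$ we introduce
\[
\lambda:=\frac1{2\pi}\int_0^{2\pi}\sigma\,d\theta=1+o(1),\qquad \hat t:=\frac t\lambda,\qquad \hat\theta:=\frac1\lambda\int_0^\theta\sigma,\qquad \widehat\cyl:=d\hat t^2+d\hat\theta^2 .
\]
Then $\widehat\g=\eps\alpha_j\lambda^2e^{-2\kappa\lambda\hat t}\,\widehat\cyl$ for $t\in[-3,-1]$. For $\hat t\geq-2$ we redefine
\[
\widehat\g:=\eps\alpha_j\Big[\eta(\hat t+2)\lambda^2e^{-2\kappa\lambda\hat t}+(1-\eta(\hat t+2))e^{-2\kappa\hat t}\Big]\widehat\cyl,
\]
and we continue $w$ from $\hat t=-2$ to $\hat t=0$ by the corresponding equation \eqref{ode}. By continuous dependence, $(w-w_0)/\eps\to W_j$ in $C^1([-2,0])$ as a function of $\hat t$. Hence (b) holds in the coordinates $(\hat t,\hat\theta)$. We perform this construction on all three ends.

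\smallskip
\emph{Step 3: uniformization.} The Beltrami coefficient of $\widehat\g$ has modulus $|\sigma-1|/(\sigma+1)$ on the ends and vanishes elsewhere. It tends to zero uniformly in $\Sigma$ and in $C^\infty_{\rm loc}(\Sigma)$. By the measurable Riemann mapping theorem (see \cite{AIM}), there is a unique quasiconformal homeomorphism $\psi_\eps$ of $\Sp$ that has this coefficient and fixes $z_1,z_2,z_3$. It is a smooth diffeomorphism of $\Sigma$, and it commutes with $\iota$ by uniqueness. By the compactness of normalized quasiconformal maps, $\psi_\eps$ tends uniformly to the identity. By interior regularity the convergence also holds in $C^1_{\rm loc}(\Sigma)$.

We transport $\widehat\g$ and $w$ by $\psi_\eps$, and call $\g_\eps$ the resulting conformal metric. Let $\chi_{j,\eps}$ be the map $\psi_\eps$ expressed in the variable $\hat\omega:=e^{-\hat t-i\hat\theta}$. It is continuous and injective in $\{|\hat\omega|<e^2\}$ and holomorphic outside $0$, hence also at $0$. It converges uniformly to $\chi_j$, and Cauchy's estimates give (c). Property (b) is preserved.

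It remains to check the bound in (a). On compact subsets of $\Sigma$ we have $\g_\eps/(\eps\g_0)\to1$ uniformly. Near $z_j$ we have $\g_*=h(z)|z-z_j|^{2\kappa-2}|dz|^2$ with $h$ continuous and positive. So in the chart $\chi=\chi_{j,\eps}$,
\[
\frac{\eps\g_*}{\g_\eps}=\alpha_j^{-1}\,h(\chi(\omega))\,\Big|\frac{\chi(\omega)-z_j}{\omega}\Big|^{2\kappa-2}|\chi'(\omega)|^2 .
\]
By (c), this converges uniformly to the same expression with $\chi=\chi_j$, which is $\g_*/\g_0$. Now (a) follows from Lemma \ref{linear}.
\end{proof}

\section{Closing the ends}\label{sec:ends}

On each end $\{t\geq0\}$ of Proposition \ref{junction} we replace $\g_\eps$ by $a(t)\cyl$, where $a(t)=\eps\alpha_je^{-2\kappa t}$ near $t=0$, and we continue $w$ by \eqref{ode} with the data \eqref{data}. We drop the index $j$ from $\alpha_j$ and $b_j$.

The weights are built from one function. We fix $L>0$ and a smooth positive function $m$ on $\R$ with
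\begin{equation}\label{m}
m(s)=1\ \text{ for }s\leq-L,\qquad m(s)=e^{2\kappa s}\ \text{ for }s\geq L,\qquad \Big|\log\frac{m(s)}{1+e^{2\kappa s}}\Big|\leq\kappa^2\ \text{ in }\R .
\end{equation}
Let $h_\eps:=\eps^3$ if $j=1,2$ and $h_\eps:=c^2\eps^2$ if $j=3$, with $c$ as in Lemma \ref{directions}(b). We define $T_1$ by $\eps\alpha e^{-2\kappa T_1}=h_\eps$ and set
\[
a_1(t):=\eps\alpha e^{-2\kappa t}m(t-T_1),\qquad t_\eps:=\eps^{-1/2}.
\]
Then $T_1\to\infty$ and $T_1=O(|\log\eps|)$. In particular $a_1=h_\eps$ on $[t_\eps,\infty)$.

\begin{lemma}\label{leave}
The solution of \eqref{ode}, \eqref{data} with $a=a_1$ satisfies $w=w_0+o(1)$ uniformly in $[0,t_\eps]$, and $w'(t_\eps)=\eps(b+o(1))$.
\end{lemma}

\begin{proof}
Since $|m(s)-1|\leq Ce^{2\kappa s}$, we have $|a_1-\eps\alpha e^{-2\kappa t}|\leq Ch_\eps$. Hence $\int_0^{t_\eps}a_1=\eps(\frac{\alpha}{2\kappa}+o(1))$. As long as $w$ stays in a fixed small neighbourhood of $w_0$, this gives $|w'|\leq C\eps$. Since $\eps t_\eps\to0$, the first claim follows. Therefore $\int_0^{t_\eps}a_1G(w)=\eps(\frac\alpha{2\kappa}G_0+o(1))$, and \eqref{data} gives the second claim.
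\end{proof}

\subsection{The two caps}

\begin{lemma}\label{cap}
Let $j\in\{1,2\}$. For small $\eps$ there are $T_3>T_2>T_1$ such that, for
\begin{equation}\label{acap}
a(t)=\eps\alpha e^{-2\kappa t}\,m(t-T_1)\,m(t-T_2)\,m(t-T_3)^{-1-1/\kappa},
\end{equation}
problem \eqref{ode}, \eqref{data} has a solution on $[0,\infty)$ that never vanishes and converges to a point of $Q_j$ as $t\to\infty$. For large $t$, the weight $a(t)$ is a constant multiple of $e^{-2t}$.
\end{lemma}

\begin{proof}
Take $\ell_0,\ell_\pm$ from Lemma \ref{directions}(c) and set $T_0:=\ell_0/\eps$. On $[t_\eps,T_0]$ we have $a_1=\eps^3$. By Peano's theorem, the solution in Lemma \ref{leave} can be continued to $T_0$, with
\begin{equation}\label{line}
w'(t)=\eps(b+o(1)),\qquad w(t)=w_0+\eps tb+o(1)
\end{equation}
uniformly in $[t_\eps,T_0]$. Indeed, $w'$ changes by $O(\eps^2)$ as long as $w$ stays in a fixed ball. We fix one such continuation, so uniqueness across the coordinate axes is not needed.

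Let $\widetilde G$ be a bounded Lipschitz map that agrees with $G$ near the segment $S:=\{w_0+\ell b:\ell_0\leq\ell\leq\ell_+\}\subset Q_j$. Put
\[
G_\ell:=G(w_0+\ell b),\qquad K(s):=e^{2\kappa s}m(s)^{-1-1/\kappa},\qquad K_0:=\int_\R K .
\]
Note that $K(s)=e^{2\kappa s}$ for $s\leq-L$ and $K(s)=e^{-2s}$ for $s\geq L$. For $\ell\in[\ell_-,\ell_+]$, both $b$ and $G_\ell$ lie in $Q_j$, so $b\cdot G_\ell>0$. We can thus fix $0<\mu_-<\mu_+$ with
\begin{equation}\label{mu}
\mu_-K_0\,b\cdot G_\ell<|b|^2<\mu_+K_0\,b\cdot G_\ell\qquad\text{for all }\ell\in[\ell_-,\ell_+].
\end{equation}

For $(\ell,\mu)\in[\ell_-,\ell_+]\times[\mu_-,\mu_+]$ we define $T_2$ and $T_3$ by
\[
T_3=\ell/\eps,\qquad e^{2\kappa(T_3-T_2)}=\mu\eps^{-2},
\]
and we let $a$ be given by \eqref{acap}. Since $T_3-T_2=O(|\log\eps|)$, for small $\eps$ we have
\[
a=a_1\ \text{ on }[0,T_0],\qquad a\leq C\eps^3\ \text{ on }[T_0,T_2+L],\qquad a=\eps\mu K(\cdot-T_3)\ \text{ on }[T_2+L,\infty).
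\]
We continue $w$ to $[T_0,\infty)$ by $-w''=a\widetilde G(w)$. The limit
\[
V(\ell,\mu):=\eps^{-1}\lim_{t\to\infty}w'(t)=\eps^{-1}w'(T_0)-\eps^{-1}\int_{T_0}^\infty a\,\widetilde G(w)\,dt
\]
exists and depends continuously on $(\ell,\mu)$.

The following estimates are uniform in $(\ell,\mu)$. We have $|w'|\leq C\eps$ on $[T_0,\infty)$, and \eqref{line} remains true on $[T_0,T_2+L]$. Therefore the second relation in \eqref{line} holds up to $T_3$, and $|w(T_3+s)-w_0-\ell b|\leq o(1)+C\eps|s|$ for $s\geq T_0-T_3$. It follows that
\[
V(\ell,\mu)=b-\mu K_0G_\ell+o(1).
\]
So $V\wedge G_\ell=b\wedge G_\ell+o(1)$ has opposite signs on the sides $\ell=\ell_\pm$ of the rectangle. By \eqref{mu}, $V\cdot b$ has opposite signs on the sides $\mu=\mu_\pm$. The Poincar\'e--Miranda theorem gives a point $(\ell,\mu)$ where $V\wedge G_\ell=V\cdot b=0$. Since $b\cdot G_\ell\neq0$, we have $V=0$ there.

For these parameters $w'(t)=\int_t^\infty a\widetilde G(w)$, so that
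\[
\int_{T_3}^\infty|w'|\,dt\leq C\eps\int_0^\infty sK(s)\,ds\leq C\eps .
\]
Hence $w$ converges as $t\to\infty$, and it stays within $o(1)$ of $S$ on $[T_0,\infty)$. In particular $\widetilde G(w)=G(w)$ there. The whole trajectory lies within $o(1)$ of the ray $w_0+[0,\infty)b$, so it avoids the origin.
\end{proof}

\subsection{The dead end}

\begin{lemma}\label{dead}
Let $j=3$. For small $\eps$ there are a smooth weight $a$, with $a=a_1$ on $[0,t_\eps]$ and $a=(1+o(1))a_1$ uniformly on $[0,\infty)$, a number $T_*>0$, and a $C^2$ solution of \eqref{ode}, \eqref{data} such that $w\neq0$ on $[0,T_*)$ and $w=0$ on $[T_*,\infty)$.
\end{lemma}

\begin{proof}
Take $w$ on $[0,t_\eps]$ from Lemma \ref{leave}. Let $y$ solve
\[
-y''=G(y),\qquad y(1)=w(t_\eps),\qquad y'(1)=-\frac{w'(t_\eps)}{c\eps}.
\]
Since $b=-c\gamma'(1)$, these data converge to those of $\gamma$. The arc $\gamma([\frac18,1])$ does not meet the axes, so $y\to\gamma$ in $C^\infty([\frac18,1])$. For $s\leq1$ we set
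\[
\Gamma(s):=\eta(4s-1)\gamma(s)+(1-\eta(4s-1))y(s).
\]
Thus $\Gamma=\gamma$ for $s\leq\frac14$ and $\Gamma=y$ for $s\geq\frac12$. By \eqref{curved}, the vectors $\Gamma'$ and $G(\Gamma)$ are linearly independent on $[\frac18,1]$. Hence
\[
\Gamma''+\beta\,\Gamma'=-\rho\,G(\Gamma)\qquad\text{on }(-\infty,1],
\]
where $\beta$ and $\rho-1$ are smooth, vanish outside $[\frac14,\frac12]$, and tend uniformly to zero.

We remove the first order term by a change of variable. Let $s(t)$, $t\geq t_\eps$, solve
\[
s'=-c\eps\exp\Big(\int_1^s\beta\Big),\qquad s(t_\eps)=1,
\]
so that $s''=\beta(s)(s')^2$. Then $w(t):=\Gamma(s(t))$ satisfies \eqref{ode} with
\[
a:=\rho(s)(s')^2=c^2\eps^2(1+o(1)).
\]
While $s\geq\frac12$ we have $a=c^2\eps^2=a_1$, and the Cauchy data match at $t_\eps$. Finally, $s(t)$ decreases and reaches $0$ at a finite time $T_*$, and $\Gamma(s)=0$ exactly when $s\leq0$.
\end{proof}

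\subsection{A solution on the sphere}

\begin{prop}\label{sphere}
For small $\eps$ there are a smooth even conformal metric $\g$ on $\Sp\setminus\{z_3\}$ and an even function $w\in C^2(\Sp;\R^2)$ with $-\Delta_\g w=G(w)$ in $\Sp\setminus\{z_3\}$. The set $\{w=0\}$ is a closed neighbourhood of $z_3$ bounded by an analytic Jordan curve.
\end{prop}

\begin{proof}
On $J$ we take $\g=\g_\eps$ and $w$ from Proposition \ref{junction}. On the ends we take $\g=a(t)\cyl$ and $w=w(t)$ from Lemmas \ref{cap} and \ref{dead}. These pieces fit together smoothly at $t=0$.

Near $z_1$ and $z_2$, the metric is a constant multiple of $e^{-2t}\cyl=|d\omega|^2$, so it extends smoothly. There $w$ solves the system in a punctured disc and takes values in a compact subset of $Q_j$. Hence the singularity is removable and $w$ is smooth. The zero set of $w$ is $\chi_{3,\eps}(\{|\omega|\leq e^{-T_*}\})$.
\end{proof}

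\section{Solutions with dead cores}\label{sec:proofs}

\subsection{Compactly supported solutions}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\g$ and $w$ be as in Proposition \ref{sphere}, and let $F$ be a conformal map of $D$ onto the Jordan domain $\{w\neq0\}$. Both boundaries are smooth, so $F$ extends to a smooth diffeomorphism of the closures by the Kellogg--Warschawski theorem \cite[Section 3.3]{Po}. Thus $F^*\g=a|dx|^2$ with $a$ smooth and positive in $\overline D$, and $w\circ F$ solves the system in $D$ with this weight. It vanishes on $\partial D$ together with its derivatives up to order two. Its extension by zero is therefore a $C^2$ solution in $\R^2$, for \emph{any} smooth positive extension of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
(i) If $p=q$, we subtract the equations and test with $u-v$ to get
\[
\int_M|\nabla(u-v)|^2=-\int_M(|u|^{p-1}u-|v|^{p-1}v)(u-v).
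\]
Hence $u=v$. In local coordinates, $-\operatorname{div}(\mathcal A\nabla u)=h|u|^{p-1}u$, where $0<p<1$, the matrix $\mathcal A$ is smooth, symmetric and positive definite, and $h$ is smooth and positive. By \cite[Theorem 1.2]{SW}, a solution of such an equation that vanishes near a point of a relatively compact coordinate ball vanishes in the whole ball. Since $M$ is connected, the claim follows.

(ii) Let $B$ and $D$ be the discs of radii $1$ and $\frac12$ centred at the origin of $\R^2$, and take $a$ and $w$ from Theorem \ref{main}(i). If $N=2$, we choose isothermal coordinates in $U$ with range $B$. We extend $a$ from $\overline D$ so that $a|dx|^2$ is the given metric near $\partial B$, and we extend $w$ by zero.

If $N\geq3$, the map $(x,\xi)\mapsto(x_1,(2+x_2)\xi)$ identifies $B\times S^{N-2}$ with a bounded open subset of $\R^N$, and hence with an open subset of $U$. There the function $(x,\xi)\mapsto w(x)$ solves the system for the product of $a|dx|^2$ and the round metric. Its support is the compact set $\overline D\times S^{N-2}$. We use the product metric near this set, interpolate to the given metric by a cutoff function, and extend the solution by zero.
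\end{proof}

Corollary \ref{bi} is the case $q=1$, where $v=-\Delta_\g u$ and $u\in C^4$ by Schauder theory.

\subsection{Almost constant weights}

Let $\g$ and $w$ be as in Proposition \ref{sphere}, and write $\g=\mathsf a(z)|dz|^2$ in $\overline\D\setminus\{z_3\}$. Since $w$ is even,
\begin{equation}\label{disc}
-\Delta w=\mathsf a\,G(w)\ \text{ in }\D,\qquad \partial_\nu w=0\ \text{ on }\partial\D .
\end{equation}
The special form of $\g_*$ and of the weights in Section \ref{sec:ends} was chosen for the following lemma.

\begin{lemma}\label{flat}
For small $\eps$ there is an injective holomorphic map $\Phi:\D\to\C$ such that $\Phi'$ extends continuously and without zeros to $\overline\D\setminus\{z_3\}$, and
\[
\big|\log(\mathsf a/|\Phi'|^2)\big|\leq9\kappa\qquad\text{in }\overline\D\setminus\{z_3\}.
\]
\end{lemma}

\begin{proof}
Up to a uniform factor $1+o(1)$, the quotient $\g/\g_\eps$ is a product of seven functions. Each of them equals $m(t-T)^{n}$ on one end $j$ and $1$ elsewhere, where $T\to\infty$ as $\eps\to0$. Five of them have $n=1$. The other two have $n=-1-1/\kappa$ and belong to the ends $j=1,2$. We call these two the cap factors.

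Let $c_j:=|\chi_j'(0)|$. With each of the seven triples $(j,T,n)$ we associate the holomorphic function
\[
H(z):=1+e^{-2\kappa T}c_j^{2\kappa}(1-z/z_j)^{-2\kappa},\qquad z\in\D .
\]
Using principal branches, we define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(z):=\sqrt\eps\,(1-z^3)^{\kappa-1}\prod H(z)^{n/2}.
\]
For $j=1,2$, the total power of $1-z/z_j$ in $\Phi'$ as $z\to z_j$ is $\kappa-1-\kappa(1-1/\kappa)=0$. So $\Phi'$ has a nonzero limit at $z_1$ and $z_2$, and it extends as claimed.

\smallskip
\emph{Step 1: the modulus.} Fix a triple. Let $\varphi_j:=\arg(1-z/z_j)\in(-\frac\pi2,\frac\pi2)$ and $x:=|H-1|$, so that $H=1+xe^{-2i\kappa\varphi_j}$. Then $(1+x)\cos(\kappa\pi/2)\leq|H|\leq1+x$, and therefore
\[
\big|\log|H|-\log(1+x)\big|\leq2\kappa^2 .
\]
By Proposition \ref{junction}(c), $e^t|z-z_j|\to c_j$ as $t\to\infty$ and $\eps\to0$. Thus $x/e^{2\kappa(t-T)}$ is close to $1$ where $t$ is large. Where $t$ is bounded, both $x$ and $e^{2\kappa(t-T)}$ are $o(1)$, and outside the $j$-th end $x=o(1)$. Together with \eqref{m}, this shows that $\log|H|$ differs by at most $3\kappa^2+o(1)$ from $\log m(t-T)$ on the $j$-th end, and from $0$ elsewhere. Since $\sum|n|=7+2/\kappa$, Proposition \ref{junction}(a) yields
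\[
\big|\log(\mathsf a/|\Phi'|^2)\big|\leq\kappa+3\kappa^2(7+2/\kappa)+o(1)\leq9\kappa .
\]

\smallskip
\emph{Step 2: injectivity.} We use the classical close-to-convexity criterion, see \cite[Chapter 2]{Du}. Let $\Psi$ be a primitive of $(1-z^3)^{-1/2}$. Since
\[
\operatorname{Re}\Big(1+\frac{z\Psi''}{\Psi'}\Big)=1+\frac32\operatorname{Re}\frac{z^3}{1-z^3}>\frac14\qquad\text{in }\D,
\]
$\Psi$ maps $\D$ conformally onto a convex domain. A holomorphic function on a convex domain is injective if its derivative has positive real part. Applying this to $\Phi\circ\Psi^{-1}$, it suffices to show that
\[
\Theta:=\arg\frac{\Phi'}{\Psi'}=\Big(\kappa-\frac12\Big)\arg(1-z^3)+\sum\frac n2\arg H
\]
satisfies $|\Theta|<\frac\pi2$.

We have $\arg H=-2\kappa\tau\varphi_j$ for some $\tau\in[0,1]$, depending on $z$ and on the triple. So each factor with $n=1$ contributes at most $\kappa\frac\pi2$ in absolute value, and the cap factor of the end $j$ contributes $(1+\kappa)\tau\varphi_j$. Fix disjoint neighbourhoods $U_j$ of $z_j$, $j=1,2$, independent of $\eps$, in which $|\arg(1-z^3)-\varphi_j|\leq\kappa\frac\pi2$. Outside $U_j$, the $j$-th cap factor contributes $o(1)$. In $U_j$ we get
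\[
|\Theta|\leq\Big|\kappa-\frac12+(1+\kappa)\tau\Big|\frac\pi2+6\kappa\frac\pi2+o(1)\leq\Big(\frac12+8\kappa\Big)\frac\pi2+o(1).
\]
The same final bound holds outside $U_1\cup U_2$. As $\kappa\leq\frac1{20}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $\kappa$ with $e^{10\kappa}-1<\delta/2$, and then fix a small $\eps$. Let $\zeta:\overline\D\to[0,1]$ be smooth, equal to $0$ near $z_3$ and equal to $1$ on the support of $w$.

For $r<1$, the map $\Phi_r(z):=\Phi(rz)/r$ is holomorphic and injective in a neighbourhood of $\overline\D$. Hence $\Omega:=\Phi_r(\D)$ is bounded and simply connected, with real analytic boundary. As $r\to1$, we have $\Phi_r'\to\Phi'$ uniformly on the support of $\zeta$. By Lemma \ref{flat} we can fix $r$ such that $|\log(\mathsf a/|\Phi_r'|^2)|\leq10\kappa$ there. We define $a\in C^\infty(\overline\Omega)$ by
\[
a\circ\Phi_r:=\exp\big(\zeta\log(\mathsf a/|\Phi_r'|^2)\big).
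\]
Then $|a-1|<\delta/2$. By \eqref{disc} and conformal invariance, $(u,v):=w\circ\Phi_r^{-1}$ is a nontrivial solution of \eqref{P}, and it vanishes near $\Phi_r(z_3)$.

Finally, since $k-2=ql$ and $l-2=pk$, the pair $(R^ku(\cdot/R),R^lv(\cdot/R))$ solves \eqref{P} in $R\Omega$ with the weight $a(\cdot/R)$. The derivatives of this weight of orders $1,\dots,n$ tend uniformly to zero as $R\to\infty$, so a large $R$ gives the claim.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Unique continuation for radial solutions}

\begin{lemma}\label{trap}
Let $p,q>0$, let $I$ be an open interval, and let $a\in C^1(I)$ be positive. Let $w=(u,v)$ solve \eqref{ode} in $I$ with $w'\to0$ at both ends of $I$. If $w(t_0)=w'(t_0)=0$ for some $t_0\in I$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $w\not\equiv0$. After reflecting $t$ and moving $t_0$ if necessary, we may assume that $w$ does not vanish identically on any interval $(t_0,t)$. Let
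\[
E:=\frac{|u|^{p+1}}{p+1}+\frac{|v|^{q+1}}{q+1},\qquad E^*(t):=\max_{[t_0,t]}E>0\quad\text{for }t>t_0 .
\]
From $(u'v'+aE)'=a'E$ we get $u'v'+aE\leq E^*(t)\int_{t_0}^t|a'|$. So there is $t_1>t_0$ in $I$ such that, in $(t_0,t_1]$,
\begin{equation}\label{sign}
E\geq E^*/4\quad\Longrightarrow\quad u'v'<0 .
\end{equation}

Take $\tau\in(t_0,t_1)$ with $E(\tau)=E^*(\tau)$. Let $\tau_0$ be the last point before $\tau$ at which $E=E(\tau)/4$. By \eqref{sign}, and replacing $w$ by $-w$ if necessary, we have $u'>0>v'$ in $[\tau_0,\tau]$. Let $\tau_1\in(\tau,t_1]$ be maximal such that these inequalities hold in $[\tau_0,\tau_1)$.

We split $E=E_++E_-$, where $E_+$ is the contribution of the positive part of $u$ and of the negative part of $v$. In $[\tau_0,\tau_1]$, the function $E_+$ is nondecreasing and $E_-$ is nonincreasing. Hence $E_-\leq E(\tau)/4$ there, and $E_+\geq\frac34E(\tau)$ in $[\tau,\tau_1]$. It follows that
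\[
E^*(\tau_1)\leq E_+(\tau_1)+\tfrac14E(\tau)\leq\tfrac43E(\tau_1).
\]
By \eqref{sign}, $u'v'<0$ at $\tau_1$, so $\tau_1=t_1$.

Since $\tau$ can be taken arbitrarily close to $t_0$, we have $u'v'<0$ in $(t_0,t_1]$. Up to a change of sign, this gives $u,u'>0>v,v'$ in $(t_0,t_1]$. As long as $u>0>v$, we have $u''>0>v''$. So these inequalities persist up to the right end of $I$, and $u'$ is positive and increasing there. This contradicts $w'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
If $N\geq2$, we use a variable $t$ with $dt=r^{1-N}dr$. Then $w_t=r^{N-1}w_r$ tends to zero at both ends of the range of $t$, and $w$ solves \eqref{ode} with the weight $r^{2N-2}a$. If $N=1$, we take $t=x$. By Lemma \ref{trap}, $w$ and $\nabla w$ have no common zero in $\Omega$, except possibly at the centre of a ball.

At almost every point of $u^{-1}(0)$ we have $\nabla u=0$ and $\Delta u=0$, and therefore $v=0$. At almost every such point also $\nabla v=0$. Hence $|u^{-1}(0)|=0$. The same argument applies to $v$.
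\end{proof}

\subsection{Two remarks on the Euclidean problem}

\begin{remark}
Dead cores occur for \eqref{P} in smooth convex domains of every dimension $N\geq3$, whenever $p\neq q$ satisfy \eqref{sub}. Take $a,u,v$ from Theorem \ref{main}(i) with $D=\D$, and regard them as functions of $(x,y)\in\R^2\times\R^{N-2}$ that do not depend on $y$. Let $h\geq0$ be a smooth convex function on $\R^2$ that vanishes near $\overline\D$ and tends to infinity at infinity. Set $\Omega:=\{h(x)+|y|^2<1\}$. On the support of $(u,v)$, the normal to $\partial\Omega$ has no $x$-component, so $(u,v)$ solves \eqref{P}.
\end{remark}

\begin{remark}
The weight in Theorem \ref{main}(i) cannot be constant. For a compactly supported solution in $\R^2$, the Rellich--Pohozaev identity (see \cite{Mi}) gives
\[
\int_{\R^2}(2a+x\cdot\nabla a)\Big(\frac{|u|^{p+1}}{p+1}+\frac{|v|^{q+1}}{q+1}\Big)dx=0 .
\]
So the solution is trivial if $2a+x\cdot\nabla a>0$. In particular, if the planar problem with $a\equiv1$ has a solution with a dead core, then its support reaches the boundary, as it does in the proof of Theorem \ref{main}(ii).
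\end{remark}

\end{document}
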